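\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\low}[1]{\underline{#1}}

\begin{document}
\title[Components of Fermi Varieties]{Counting Components of Fermi Varieties by Restriction to an Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the Fillman--Liu--Matos bound on the number of irreducible components of a Laurent polynomial in terms of its asymptotics at two points. Their degree hypothesis forces the associated polynomial to vanish on the line joining the two points. One irreducible factor then vanishes on that line and is counted by both asymptotics, which gives the bound. The degree hypothesis can therefore be replaced by this weaker vanishing condition. The same lemma also gives their theorem on the borderline case.
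\end{abstract}

\maketitle

\section{Introduction}

At a fixed energy, the dispersion relation of a periodic graph operator is a Laurent polynomial in the Floquet multipliers, and its zero set is the Fermi variety. Whether this polynomial factors matters in spectral theory, for instance in the study of embedded eigenvalues \cite{KV,Liu}. The surveys \cite{Kuchment,LiuTopics,SS} give an account of the subject.

For discrete Schr\"odinger operators on $\Z^2$ and $\Z^3$, irreducibility theorems for the Fermi variety were obtained through compactifications by Gieseker, Kn\"orrer, and Trubowitz \cite{GKT} and by B\"attig \cite{Battig}. Liu \cite{Liu} treated all dimensions $d\geq 2$ by working directly with the Laurent polynomial. His method was adapted to Bloch varieties of finite-range operators in \cite{FLM1}. For an approach through Newton polytopes see \cite{FLG}, and for generic irreducibility of Bloch varieties see \cite{FL}.

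Fillman, Liu, and Matos \cite{FLM2} turned Liu's method into an abstract theorem and applied it to many-vertex models. Suppose that every factor of a Laurent polynomial meets $(0,\ldots,0,0)$ or $(0,\ldots,0,\infty)$, and that the asymptotics at these points have $p_1$ and $p_2$ irreducible factors. They prove that, under an inequality between degrees, there are at most $p_1+p_2-1$ components. Their proof has three steps.
\begin{enumerate}
\item[1.] Sort the factors by the points they meet, and bound their number by $p_1+p_2$.
\item[2.] If this bound is attained, split the polynomial as $fg$, where $f$ meets only the first point and $g$ meets only the second.
\item[3.] Expand $f$ and $g$ at their respective points, track the monomial shift between the two sets of variables, and contradict the degree inequality.
\end{enumerate}
The difficulty that the two expansions and the shift cause in such degree arguments is discussed in \cite[Section~2.3]{LiuTopics}.

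The aim of this note is to remove steps 2 and 3. The two points are the ends of the last coordinate axis, and we observe that \emph{the degree inequality forces the polynomial to vanish on that axis}. This is read off from the terms of the polynomial, without factoring it. A product that vanishes on a line has a factor that vanishes on that line. This factor is counted at both ends, which accounts for the $-1$. The argument is direct, and it proves the bound under a weaker hypothesis that involves no degrees.

Both theorems below, with their original hypotheses, are due to \cite{FLM2}. So is the count in step 1, which goes back to \cite{Liu} and which we reprove. The end of our proof in the borderline case is their comparison of degrees, made one factor at a time. What is new here, to our knowledge, is Lemma~\ref{lem:axis} and the use of the axis. The idea of linking two asymptotics through something they share also appears, in a different form, in the chains of faces of \cite{FLG}. Our proofs use only unique factorization and the elementary identities \eqref{eq:mult}.

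Section~\ref{Sec:setting} fixes notation and states the theorems, and Section~\ref{Sec:proofs} proves them. Section~\ref{Sec:decorated} checks the vanishing condition for decorated lattices.

\section{Setting and Statement of Main Results}\label{Sec:setting}

Fix $m\geq 1$ and a vector $l=(l_1,\ldots,l_m)$ of positive integers. Write $\zero_k$ for the origin of $\C^k$, and put
\[
\hat x=(x_1,\ldots,x_{m-1},x_m^{-1}),\qquad L=\{\zero_{m-1}\}\times\C .
\]
A Laurent polynomial $g$ \emph{meets} a point of $(\C\cup\{\infty\})^m$ if that point lies in the closure of the zero set of $g$ in $(\C\setminus\{0\})^m$. We set $g^+=x^\alpha g$, where $\alpha_1,\ldots,\alpha_m\geq 0$ are the least integers for which $x^\alpha g$ is a polynomial. A polynomial is \emph{proper} if no $x_j$ divides it.

\begin{definition}
All degrees are weighted by $l$, so that $\deg x^\alpha=\sum_j l_j\alpha_j$. For a nonzero polynomial $f$, let $\deg f$ be the largest degree of its terms, and let $\low{f}$ be the sum of its terms of least degree. The \emph{reversal} of $f$ is
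\[
f^*(x)=(f(\hat x))^+=x_m^{n}f(\hat x),
\]
where $n$ is the largest exponent of $x_m$ in $f$.
\end{definition}

Since the polynomial ring is an integral domain,
\begin{equation}\label{eq:mult}
\deg(fg)=\deg f+\deg g,\qquad \low{fg}=\low{f}\,\low{g},\qquad (fg)^*=f^*g^*.
\end{equation}
Also $f^{**}=f$ when $x_m\nmid f$. A polynomial vanishes (identically) on $L$ exactly when none of $1,x_m,x_m^2,\ldots$ occurs in it. In particular, $f$ vanishes on $L$ if and only if $f^*$ does.

Let $\calP$ be a nonzero Laurent polynomial, and put
\[
F=\calP^+,\qquad h_0=\low{F},\qquad h_\infty=\low{(\calP(\hat x))^+}.
\]
The irreducible components of $\calP$ are its irreducible factors in the Laurent ring, counted with multiplicity. The assumptions of \cite{FLM2} are as follows.
\begin{enumerate}
\item[$(A_1)$] Every irreducible factor of $\calP$ meets $\zero_m$ or $(\zero_{m-1},\infty)$.
\item[$(A_2)$] The polynomials $\calP^+$ and $(\calP(\hat x))^+$ are proper.
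\item[$(A_3)$] In $\C[x_1,\ldots,x_m]$, the polynomials $h_0$ and $h_\infty$ have $p_1$ and $p_2$ irreducible factors, respectively, counted with multiplicity.
\end{enumerate}
Under $(A_2)$, the polynomials $(\calP(\hat x))^+$ and $F^*$ are proper and their quotient is some $x^\alpha$, so they are equal. Thus $h_\infty=\low{F^*}$. The last assumption comes in a strict and a borderline version.
\begin{enumerate}
\item[$(A_4)$] $\deg h_0+\deg h_\infty^*>\deg F$ \ or \ $\deg h_0^*+\deg h_\infty>\deg F^*$.
\item[$(A_4')$] $\deg h_0+\deg h_\infty^*=\deg F$ \ and \ $\deg h_0^*+\deg h_\infty=\deg F^*$.
\end{enumerate}

\begin{theorem}\label{thm1}
Assume $(A_1)$--$(A_3)$. If $(A_4)$ holds, or more generally if $F$ vanishes on $L$, then $\calP$ has at most $p_1+p_2-1$ irreducible components.
\end{theorem}

In particular, $\calP$ is then irreducible when $p_1=p_2=1$.

\begin{theorem}\label{thm2}
Assume $(A_1)$--$(A_3)$ and $(A_4')$. Then either $\calP$ has at most $p_1+p_2-1$ irreducible components, or it has exactly $p_1+p_2$ and $F=Ch_0h_\infty^*$ for a constant $C$.
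\end{theorem}

\begin{remark}
In \cite{FLM2}, assumptions $(A_4)$ and $(A_4')$ and the identity $F=Ch_0h_\infty^*$ are written after the substitution $x_j\mapsto x_j^{l_j}$. This substitution commutes with $g\mapsto g^+$ and with $x\mapsto\hat x$, and it turns our degree into the ordinary one. Hence Theorems~\ref{thm1} and~\ref{thm2} contain \cite[Theorems~2.4 and~2.6]{FLM2}.

The way of counting in $(A_3)$ is the one used in the proof of \cite[Lemma~3.1]{FLM2}, and it is needed. For $l=(1,1,1)$, the polynomial $x_1^4(1+x_3)^2-x_2^6$ satisfies $(A_1)$, $(A_2)$, and $(A_4)$ and has two components, while $h_0=h_\infty=x_1^4$.
\end{remark}

\begin{remark}
Vanishing on $L$ is strictly weaker than $(A_4)$. For $l=(1,1,1)$, the polynomial $(x_1+x_2)(1+x_3)+x_1^3$ vanishes on $L$ and satisfies $(A_1)$ and $(A_2)$. It has $h_0=h_\infty=x_1+x_2$, so it satisfies neither $(A_4)$ nor $(A_4')$.
\end{remark}

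\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{Sec:proofs}

\subsection{The Axis Lemma}

For a nonzero polynomial $f$, put
\[
\delta(f)=\deg f-\deg\low{f}-\deg\big((\low{f^*})^*\big).
\]
Then $(A_4)$ says that $\delta(F)<0$ or $\delta(F^*)<0$, and $(A_4')$ says that $\delta(F)=\delta(F^*)=0$.

\begin{lemma}\label{lem:axis}
If a polynomial $f$ does not vanish on $L$, then $\delta(f)\geq 0$.
\end{lemma}

\begin{proof}
Some power $x_m^j$ with $j\geq0$ occurs in $f$, so $\deg\low{f}\leq jl_m$. Put $u=\low{f^*}$, and let $n$ and $k$ be the largest exponents of $x_m$ in $f$ and $u$. Since $x_m^{n-j}$ occurs in $f^*$, we have $kl_m\leq\deg u\leq (n-j)l_m$, so $n-k\geq j$. Since $u$ consists of terms of $f^*$, the polynomial $x_m^nu(\hat x)=x_m^{n-k}u^*$ consists of terms of $f$. Therefore
\[
\deg f\geq jl_m+\deg u^*\geq \deg\low{f}+\deg u^*.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems}

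Write $F=cf_1\cdots f_r$, where $c$ is a constant and the $f_i$ are irreducible polynomials. By $(A_2)$ no $f_i$ is a monomial, so $\calP$ has $r$ irreducible components. By \eqref{eq:mult},
\begin{equation}\label{eq:prod}
h_0=c\prod_{i=1}^r\low{f_i},\qquad h_\infty=c\prod_{i=1}^r\low{f_i^*}.
\end{equation}
By $(A_1)$ and continuity, for each $i$ at least one of $f_i$ and $f_i^*$ vanishes at $\zero_m$. Let $s$ be the number of indices for which both do. A polynomial that vanishes at $\zero_m$ has a nonconstant lowest component, so at least $r+s$ of the factors displayed in \eqref{eq:prod} are nonconstant. Hence
\begin{equation}\label{eq:count}
r+s\leq p_1+p_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $(A_4)$ holds, then Lemma~\ref{lem:axis}, applied to $F$ or to $F^*$, shows that $F$ vanishes on $L$. Since $\C[x_m]$ is an integral domain, some $f_i$ vanishes on $L$, and then so does $f_i^*$. As $\zero_m\in L$, we get $s\geq 1$, and \eqref{eq:count} gives $r\leq p_1+p_2-1$.
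\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eq:count} we may assume that $r=p_1+p_2$ and $s=0$. Then no $f_i$ or $f_i^*$ vanishes on $L$, so $\delta(f_i)\geq0$ and $\delta(f_i^*)\geq0$ by Lemma~\ref{lem:axis}. By \eqref{eq:mult} these numbers add up to $\delta(F)+\delta(F^*)=0$, so all of them are zero.

Fix $i$. Since $s=0$, one of $\low{f_i^*}$ and $\low{f_i}$ is constant. In the first case $\delta(f_i)=0$ says that $f_i=\low{f_i}$. In the second case $\delta(f_i^*)=0$ says that $f_i^*=\low{f_i^*}$, so $f_i=(\low{f_i^*})^*$. Either way, $f_i$ is a constant multiple of $\low{f_i}\,(\low{f_i^*})^*$. Multiplying over $i$ and using \eqref{eq:prod} gives $F=Ch_0h_\infty^*$.
\end{proof}

\begin{remark}\label{rem:plane}
If $F$ does not vanish on $L$, then Theorem~\ref{thm2} holds without $(A_1)$. Indeed, no $f_i$ vanishes on $L$, so $(A_4')$ gives $\delta(f_i)=0$ for all $i$ as above. If neither $f_i$ nor $f_i^*$ vanished at $\zero_m$, we would get $\deg f_i=\delta(f_i)=0$, which is impossible. This is all that was used of $(A_1)$.

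For $m=2$ a proper polynomial never vanishes on $L$. In two variables, therefore, $(A_2)$ rules out $(A_4)$, and Theorem~\ref{thm2} never needs $(A_1)$.
\end{remark}

\section{Applications to Decorated Lattices}\label{Sec:decorated}

We close by showing how the vanishing condition replaces the computation of degrees for the decorations of $\Z^d$ in \cite[Section~6]{FLM2}. We do not revisit the other hypotheses.

Here $m=d$ and $l=q$ is the vector of periods. Put $Q=q_1\cdots q_d$. At energy $\lambda$ one has
\[
\widetilde{\calP}(z):=\calP(z_1^{q_1},\ldots,z_d^{q_d})=\det(M(z)-\lambda I),
\]
where the Floquet matrix $M(z)$ depends on $z$ only through $Q$ diagonal entries. Each of these is a constant plus $\sum_{j}(\mu_jz_j+\mu_j^{-1}z_j^{-1})$, with roots of unity $\mu_j$ that depend on the entry. Thus every monomial $z^\alpha$ of $\widetilde{\calP}$ satisfies $\sum_j|\alpha_j|\leq Q$.

The coefficient of $z_j^{-Q}$ is a root of unity times the minor of $M(z)-\lambda I$ complementary to these $Q$ entries. This minor is a characteristic polynomial in $\lambda$, so it is nonzero for all but finitely many $\lambda$. For such $\lambda$,
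\[
F(z_1^{q_1},\ldots,z_d^{q_d})=(z_1\cdots z_d)^Q\,\widetilde{\calP}(z).
\]
A pure power of $z_d$ on the right would come from a monomial of $\widetilde{\calP}$ with $\alpha_1=\cdots=\alpha_{d-1}=-Q$, and no such monomial exists when $d\geq3$. So $F$ vanishes on $L$ in those dimensions, as Theorem~\ref{thm1} requires.

\end{document}
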